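# Sharp integrability thresholds for the Gauss map of a projective foliation

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $\mathcal F$ is a codimension one holomorphic foliation of degree $d\ge2$ on $\mathbb P^n$, with $n\ge3$. The *degree* of a homogeneous polynomial form means the degree of its coefficients. Thus $\mathcal F$ is given by a 1-form $\omega$ of degree $d+1$ on $V=\mathbb C^{n+1}$, without zeros in codimension one, such that
$$i_R\omega=0,\qquad \omega\wedge \mathrm d\omega=0,$$
where $R$ is the radial vector field.

The Gauss map $\mathbb P^n\dashrightarrow\check{\mathbb P}^n$ sends a regular point to the hyperplane tangent to its leaf. Let $\delta(\mathcal F)$ be its topological degree, which is $0$ if the map is not dominant. Let $Z_2$ be the codimension two part of the singular scheme of $\mathcal F$.

### Known results

For $n=3$, Alcántara, Cerveau and Lins Neto [ACL, Theorem 1] prove that $\delta(\mathcal F)\le d^2$, and that equality forces a first integral $F/L^{d+1}$ with $L$ linear. A close statement appears in Fassarella's thesis [Fa, Prop. 2.6], which draws on [LP].

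Muniz [Mu, Theorem B] recently strengthened this. For all $n$ one has $\deg Z_2\ge d+1$, and equality forces a first integral $F/L^{d+1}$.

These results give integrability only at the extreme value. The following questions are Problems 6, 7 and 9 in the arXiv version of [ACL].

- Does $\delta=d^2-1$ on $\mathbb P^3$ force a rational first integral?
- Does $\delta=d^{n-1}$ on $\mathbb P^n$, $n\ge4$, force one?
- Does $\delta$ take every value in $\{0,\dots,d^2\}$ on $\mathbb P^3$? This was known for $d\le3$.

### New results

We answer all three questions affirmatively, and we find the exact threshold for rational integrability in every dimension and degree. Write $h_k$ for the complete homogeneous symmetric polynomial of degree $k$, so that $h_k(x,y)=\sum_{i=0}^k x^iy^{k-i}$.

**Theorem A.**

1. $\delta(\mathcal F)\le d^{n-1}$.
2. If $\delta(\mathcal F)>h_{n-1}(1,d-1)$, then $\mathcal F$ has a first integral $F/L^{d+1}$ with $\deg L=1$ and $\deg F=d+1$.
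3. If $\delta(\mathcal F)>d(d-1)^{n-2}$, then $\mathcal F$ has a first integral as in (2), or a first integral $F^2/Q^d$ with $\deg Q=2$ and $\deg F=d$.

All three bounds are sharp for all $n$ and $d$. In particular, $d(d-1)^{n-2}$ is the largest Gauss degree of a foliation without a rational first integral.

A weaker form of integrability holds over a wider range of values.

**Theorem B.** Let $r$ be a real number with $0<r\le d/2$, and suppose that
$$\delta(\mathcal F)>h_{n-1}(r,d-r).$$
Then there are a homogeneous polynomial $P$ with $1\le\deg P\le\lceil r\rceil$ and a homogeneous polynomial 1-form $\alpha$ such that $\theta=(d+2)\alpha/P$ satisfies
$$\mathrm d\theta=0,\qquad \mathrm d\omega=\theta\wedge\omega .$$
The hypersurface $\{P=0\}$ is invariant. In particular, if $\delta(\mathcal F)>n(d/2)^{n-1}$, then $\mathcal F$ is transversely affine and has the Liouvillian first integral $\int e^{-\int\theta}\omega$.

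The bound is sharp for every integer $r$: some foliation with $\delta=h_{n-1}(r,d-r)$ has no invariant hypersurface of degree $\le r$.

The same argument extends Muniz's theorem.

**Theorem C.** The conclusion of A(2) holds if $\deg Z_2<2d$, and that of A(3) holds if $\deg Z_2\le 2d$. The conclusion of Theorem B holds if $\deg Z_2<(r+1)(d+1-r)$. These bounds are sharp, the last for every integer $r$. In particular, $\mathcal F$ is transversely affine whenever $\deg Z_2<(d+2)^2/4$.

**Theorem D.** Every integer in $[0,d^2]$ is the Gauss degree of a foliation of degree $d$ on $\mathbb P^3$.

### Method

The 2-form $\mathrm d\omega$ defines a rank two sheaf $\mathcal S$. We show that a large Gauss degree makes $\mathcal S$ unstable, and that the destabilizing 1-form must be integrable.

Counting zeros of $\mathrm d\omega$ on a plane section is the method of [Fa, ACL, Mu]. Stability of a rank two bundle attached to a compact Kupka set was studied in [CS]. The role of the least degree of a syzygy is modelled on the bound of du Plessis and Wall [dPW] for Tjurina numbers of plane curves.

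## 2. Subsheaves of the trivial bundle

Let $\mathcal W\subset V^*\otimes\mathcal O_{\mathbb P^n}$ be a saturated subsheaf of rank $w\ge2$. It is reflexive, and it is a subbundle over an open set $\Omega$ whose complement has codimension at least two. On a general line it splits as $\bigoplus\mathcal O(-t_i)$ with $0\le t_1\le\dots\le t_w$. We call $t$ the *type* of $\mathcal W$ and put
$$\deg\mathcal W=|t|=\sum t_i=-c_1(\mathcal W).$$
Restriction to a general line gives two facts.

- If $\mathcal W$ is generically spanned by the factors of a pointwise decomposable $w$-form of degree $e$, then $|t|\le e$. Equality holds if the form has no zeros in codimension one.
- If $\mathcal W$ is generically spanned by 1-forms of degree $\le e$, then $t_w\le e$.

Let $Y(\mathcal W)\subset\mathbb P^n\times\check{\mathbb P}^n$ be the closure of $\{(x,[\ell]):x\in\Omega,\ \ell\in\mathcal W_x\}$. It is irreducible of dimension $n+w-1$. Let $\zeta$ and $\xi$ be the hyperplane classes of the first and second factors, and set
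$$s_k(\mathcal W)=\zeta^{n-k}\xi^{k+w-1}\cdot[Y(\mathcal W)].$$
Then $s_1(\mathcal W)=|t|$. Finally, put
$$\Phi_k(t;D)=h_k(t)+(D-|t|)\,h_{k-1}(t).$$
Semistability always means slope semistability.

**Lemma 1.** Let $1\le k\le n$.

(a) $s_k(\mathcal W)\le h_k(t)$.

(b) $s_2(\mathcal W)\le c_1(\mathcal W)^2-c_2(\mathcal W)\le h_2(t)$.

(c) If $\mathcal W'\subset\mathcal W$ is saturated of rank $w-1\ge 2$, and $D\ge\max(\deg\mathcal W,\deg\mathcal W')$ is an integer, then $s_k(\mathcal W')\le\Phi_k(t;D)$.

(d) If $w=2$ and $\mathcal W$ is semistable, then $s_k(\mathcal W)\le(k+1)(|t|/2)^k$.

*Proof.* Take a general flag of linear subspaces $X_0\subset X_1\subset\dots\subset X_n=\mathbb P^n$, and put
$$f_k(i,j)=h^0\big(X_k\cap\Omega,\ (\operatorname{Sym}^i\mathcal W^*)(j)\big).$$
Since $X_k\setminus\Omega$ has codimension at least two in $X_k$, these numbers are finite. For $k\ge1$ they vanish when $j\ll0$, and restriction to $X_{k-1}$ gives
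$$0\le f_k(i,j)-f_k(i,j-1)\le f_{k-1}(i,j).\tag{1}$$
Induction from the line $X_1$ bounds $f_k$ by its value for the split bundle (cf. [BR]). For fixed $j\ge0$,
$$f_k(i,j)\le\sum_{\mu\in\mathbb N^w,\ |\mu|=i}\binom{\mu\cdot t+j+k}{k}
=h_k(t)\frac{i^{k+w-1}}{(k+w-1)!}+O(i^{k+w-2}).\tag{2}$$
For the equality, expand $(\mu\cdot t)^k/k!$ and use $\sum_{|\mu|=i}\prod_l\binom{\mu_l}{\kappa_l}=\binom{i+w-1}{k+w-1}$ for $|\kappa|=k$. Formula (2) also holds for $k=0$.

By Bertini, $Y_k=Y(\mathcal W)\cap(X_k\times\check{\mathbb P}^n)$ is the closure of the projective bundle over $X_k\cap\Omega$, and $\xi^{k+w-1}\cdot[Y_k]=s_k(\mathcal W)$. Let $A_{i,j}(\mathcal W)$ be the image of
$$\operatorname{Sym}^iV\otimes\operatorname{Sym}^jV^*\longrightarrow H^0\big(X_k\cap\Omega,(\operatorname{Sym}^i\mathcal W^*)(j)\big).$$
This is a graded piece of the bihomogeneous coordinate ring of $Y_k$. Its dimension equals $\chi(Y_k,i\xi+j\zeta)$ once both $i$ and $j$ are large. So for a fixed large $j$,
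$$\dim A_{i,j}(\mathcal W)=s_k(\mathcal W)\frac{i^{k+w-1}}{(k+w-1)!}+O(i^{k+w-2}).\tag{3}$$

(a) Compare (2) and (3).

(b) The restriction $\mathcal W^*|_{X_2}$ is a vector bundle. It is globally generated off a finite set, hence nef. Asymptotic Riemann–Roch [La, §1.4] gives
$$f_2(i,j)=(c_1^2-c_2)\frac{i^{w+1}}{(w+1)!}+O(i^w).$$
Compare this with (2) and (3).

(c) Shrink $\Omega$ so that both sheaves are subbundles on it. Put $q_0=\deg\mathcal W'-\deg\mathcal W$ and $q=D-|t|\ge\max(q_0,0)$. On $\Omega$ we have $\mathcal W/\mathcal W'=\mathcal O(q_0)$, and hence an exact sequence
$$0\to(\operatorname{Sym}^{i-1}\mathcal W^*)(j-q_0)\to(\operatorname{Sym}^i\mathcal W^*)(j)\to(\operatorname{Sym}^i\mathcal W'^*)(j)\to0 .$$
Every element of $A_{i,j}(\mathcal W')$ lifts to a section of the middle term over $X_k\cap\Omega$. Using (1), we obtain
$$\begin{aligned}\dim A_{i,j}(\mathcal W')&\le f_k(i,j)-f_k(i-1,j-q)\\&\le f_k(i,j)-f_k(i-1,j)+q\,f_{k-1}(i-1,j).\end{aligned}$$
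Sum over $1\le i\le M$. The difference telescopes, leaving
$$\sum_{i=1}^M\dim A_{i,j}(\mathcal W')\le f_k(M,j)+q\sum_{i=0}^{M-1}f_{k-1}(i,j).$$
Apply (3) to $\mathcal W'$ and (2) to $\mathcal W$. Comparing the coefficients of $M^{k+w-1}/(k+w-1)!$ gives $s_k(\mathcal W')\le h_k(t)+qh_{k-1}(t)$.

(d) Now let $X_k$ be the intersection of $n-k$ general hypersurfaces of degree $c\gg0$, again forming a flag. By Flenner's restriction theorem [HL, Theorem 7.1.1], $\mathcal W$ is semistable on the curve $X_1$. So are the symmetric powers of its dual.

A semistable bundle of rank $\rho$ and slope $\lambda$ on a curve has no sections if $\lambda<0$. It therefore has at most $\rho(\lambda+1)$ independent sections if $\lambda\ge0$. For $f_1(i,j)$ we have $\rho=i+1$ and $\lambda=c^{n-1}(i|t|/2+j)$.

In place of (1) we have $f_k(i,j)\le\sum_{l\ge0}f_{k-1}(i,j-lc)$. Therefore
$$f_k(i,j)\le c^{n-k}\,(i+1)\frac{(i|t|/2)^k}{k!}+O(i^k).$$
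Formula (3) now holds with $c^{n-k}s_k(\mathcal W)$ in place of $s_k(\mathcal W)$, and (d) follows. ∎

**Lemma 2.** Let $0\le e\le B$ and $e+B\le D$. If $0\le t_i\le B$ for all $i$ and $|t|\le e+B$, then
$$h_k(t)\le h_k(e,B),\qquad \Phi_k(t;D)\le B^k+(D-B)h_{k-1}(e,B).$$
Moreover, $h_k(r,d-r)$ is nonincreasing for $r\in[0,d/2]$.

*Proof.* The generating function $\prod(1-t_iz)^{-1}$ gives
$$\partial_ih_k=h_{k-1}(t,t_i)\ge h_{k-1}(t),\qquad(\partial_i-\partial_j)h_k=(t_i-t_j)\,h_{k-2}(t,t_i,t_j).$$
So, as long as $|t|\le D$, neither $h_k$ nor $\Phi_k$ decreases when one entry increases, or when two entries move apart with fixed sum. This proves the last assertion.

Such moves take $t$ to a permutation of $(0,\dots,0,e,B)$. Now use $h_k(e,B)=B^k+e\,h_{k-1}(e,B)$. ∎

## 3. The sheaf defined by $\mathrm d\omega$

Put $\sigma=\mathrm d\omega$. This form has degree $d$ and satisfies
$$i_R\sigma=(d+2)\omega,\qquad \sigma\wedge\sigma=0.$$
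So $\sigma$ is pointwise decomposable, and it vanishes only inside $\operatorname{Sing}\mathcal F$. Hence
$$\mathcal S=\{\alpha\in V^*\otimes\mathcal O:\ \alpha\wedge\sigma=0\}$$
is saturated of rank two and degree $d$. Write $(a,b)$ for its type, so that $0\le a\le b$ and $a+b=d$.

To prove Theorems A, B and C together, let $(m,N)$ denote **either** of the pairs
$$\big(n-1,\ \delta(\mathcal F)\big),\qquad\big(2,\ d^2+d+1-\deg Z_2\big).$$

**Proposition 3.** For either pair, the following hold.

(i) $N\le h_m(a,b)$.

(ii) If $\mathcal S$ is semistable, then $N\le(m+1)(d/2)^m$.

(iii) If $\mathcal T\supset\mathcal S$ is saturated of rank three and type $t$, with $|t|\le d$, then
$$N\le\Phi_m(t;d)\qquad\text{and}\qquad N\le d\,s_{m-1}(\mathcal T).$$

(iv) If $N>d(d-1)^{m-1}$, then $c_2(\mathcal S)\le d-1$.

*Proof for the first pair.* For general $\ell\in V^*$, let $C_\ell(\mathcal W)\subset\mathbb P^n$ be the fibre of $Y(\mathcal W)$ over $[\ell]$. It is empty or reduced of pure dimension $w-1$, and its degree is $s_{n+1-w}(\mathcal W)$. None of its components lies in a proper closed subset of $\mathbb P^n$ fixed in advance.

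Let $x\notin\operatorname{Sing}\mathcal F$. Since $i_R\sigma=(d+2)\omega$ is nonzero at $x$, the elements of $\mathcal S_x$ that vanish on $x$ are exactly the multiples of $\omega(x)$. So the fibre of the Gauss map over $[\ell]$ is
$$\big(C_\ell(\mathcal S)\cap\{\ell=0\}\big)\setminus\operatorname{Sing}\mathcal F .$$
Its $\delta(\mathcal F)$ points are isolated points of a hyperplane section of the curve $C_\ell(\mathcal S)$. Thus
$$\delta(\mathcal F)\le s_{n-1}(\mathcal S).\tag{4}$$
Lemma 1 now gives (i), (ii) and the first inequality in (iii).

The coefficients of $\ell\wedge\sigma$ have degree $d$ and vanish on $C_\ell(\mathcal S)$. They cut out this curve on $\{\sigma\ne0\}$. A general linear combination of them therefore vanishes on no component of the surface $C_\ell(\mathcal T)\supset C_\ell(\mathcal S)$. Bézout's theorem gives $s_{n-1}(\mathcal S)\le d\,s_{n-2}(\mathcal T)$, which completes (iii).

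For (iv), apply the Khovanskii–Teissier inequalities [La, §1.6] to the nef classes $\zeta,\xi$ on $Y(\mathcal S)$. Since $s_1(\mathcal S)=d$, they give
$$s_2(\mathcal S)^{n-2}\ge d^{n-3}s_{n-1}(\mathcal S).$$
By (4), the hypothesis of (iv) implies $s_2(\mathcal S)>d(d-1)$. Lemma 1(b) then gives $c_2(\mathcal S)<d$.

*Proof for the second pair.* Let $\mathcal K$ be the kernel of $\omega:V\otimes\mathcal O\to\mathcal O(d+1)$. Then $c_2(\mathcal K)=(d+1)^2-\deg Z_2$.

If $v$ is a local section of $\mathcal K$, contracting $\omega\wedge\sigma=0$ with $v$ gives $\omega\wedge i_v\sigma=0$. So $i_v\sigma=g\omega$ with $g$ regular, and $v-gR/(d+2)$ lies in $\ker\sigma=\mathcal S^\perp$. Hence $\mathcal K=\mathcal O(-1)\oplus\mathcal S^\perp$. It follows that
$$c_2(\mathcal S^\perp)=c_2(\mathcal K)-d=N.$$

Restrict to a general plane. This preserves exactness, duals, torsion-freeness and reflexivity. Let $\mathcal Q_S$ and $\mathcal Q_T$ be the quotients of $V^*\otimes\mathcal O$ by $\mathcal S$ and $\mathcal T$ on this plane. As $\mathcal S^\perp=\mathcal Q_S^*$,
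$$N=c_2(\mathcal Q_S^{**})\le c_2(\mathcal Q_S)=d^2-c_2(\mathcal S).$$
This gives (iv). It gives (i) by Lemma 1(b). It gives (ii) by Bogomolov's inequality $4c_2\ge c_1^2$ for semistable sheaves of rank two [HL, Theorem 7.3.1].

The saturation of $\mathcal T/\mathcal S$ in $\mathcal Q_S^{**}$ is $\mathcal O(d-|t|)$. The quotient $\mathcal Q'$ by this line bundle contains $\mathcal Q_T$ with finite colength. By Lemma 1(b),
$$c_2(\mathcal Q')\le c_2(\mathcal Q_T)=c_1(\mathcal T)^2-c_2(\mathcal T)\le h_2(t).$$
Therefore
$$N=(d-|t|)|t|+c_2(\mathcal Q')\le\Phi_2(t;d)\le d|t|=d\,s_1(\mathcal T),$$
which is (iii). ∎

## 4. Integrability of the destabilizing form

Let $\alpha\neq0$ be a homogeneous polynomial 1-form of least degree such that $\alpha\wedge\sigma=0$. Its coefficients are coprime. Saturated rank one subsheaves of $\mathcal S$ are line bundles, so $\mathcal S$ fails to be semistable exactly when $\deg\alpha<d/2$.

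**In this section we assume $\deg\alpha\le d/2$.** On a general line, $\alpha$ exhibits $\mathcal S$ as an extension of $\mathcal O(\deg\alpha-d)$ by $\mathcal O(-\deg\alpha)$. This extension splits, so $\deg\alpha=a$.

**Proposition 4.** If $\alpha\wedge\mathrm d\alpha\ne0$, then $N\le(m+1)(d/2)^m$. If moreover $a=1$, then $N\le d$.

*Proof.* Clearly $a\ge1$. Differentiating $\alpha\wedge\sigma=0$ gives $\mathrm d\alpha\wedge\sigma=0$. So at a general point there are covectors $\beta,\gamma,\varepsilon$ with
$$\sigma=\alpha\wedge\beta,\qquad\mathrm d\alpha=\alpha\wedge\gamma+\beta\wedge\varepsilon .$$
Thus $\alpha\wedge\mathrm d\alpha=\alpha\wedge\beta\wedge\varepsilon$ is decomposable. It defines a saturated rank three sheaf $\mathcal T\supset\mathcal S$ whose type $t$ satisfies $|t|\le2a-1<d$.

If $a=1$, then $s_{m-1}(\mathcal T)\le1$ by Lemma 1(a). Proposition 3(iii) then gives $N\le d$, which is the second assertion.

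*Step 1: $N\le m\,d\,a^{m-1}$.* By Proposition 3(iii), it suffices to show that $s_{m-1}(\mathcal T)\le ma^{m-1}$.

Suppose first that $\mathrm d\alpha\wedge\mathrm d\alpha=0$. Then $\mathcal T$ is generically spanned by $\alpha$ and the forms $i_v\mathrm d\alpha$ with $v\in V$, so $t_3\le a$. Lemmas 1(a) and 2 give
$$s_{m-1}(\mathcal T)\le h_{m-1}(a,a)=ma^{m-1}.$$

Otherwise $\mathrm d\alpha\wedge\mathrm d\alpha=2\,\alpha\wedge\gamma\wedge\beta\wedge\varepsilon$ defines a saturated rank four sheaf $\mathcal U\supset\mathcal T$ of degree at most $2a-2$. It is generically spanned by the forms $i_v\mathrm d\alpha$, so the entries of its type are at most $a-1$. Apply Lemma 1(c) to $\mathcal T\subset\mathcal U$ with $D=2a$, and Lemma 2 with $e=B=a$. This gives
$$s_{m-1}(\mathcal T)\le a^{m-1}+a\,h_{m-2}(a,a)=ma^{m-1}.$$

For the remaining steps put $z=(b-a)/a$, so that $d/2=a(1+z/2)$.

*Step 2: the case $z\ge2/m$.* Here $a\le\frac m{m+1}\cdot\frac d2$. Step 1 gives
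$$N\le 2\Big(\frac m{m+1}\Big)^m(m+1)\Big(\frac d2\Big)^m\le(m+1)\Big(\frac d2\Big)^m.$$

*Step 3: the case $0\le z\le2/m$.* We claim that $t_3\le b$. Otherwise, on a general line, $\mathcal S=\mathcal O(-a)\oplus\mathcal O(-b)$ maps to zero in the summand $\mathcal O(-t_3)$ of $\mathcal T$. Being a subbundle, it then equals $\mathcal O(-t_1)\oplus\mathcal O(-t_2)$. This contradicts $|t|<d$.

Since $z\le1$, we have $0\le 2a-b\le b$. Apply Proposition 3(iii), and Lemma 2 with $B=b$, $e=2a-b$ and $D=d$. We get
$$N\le b^m+a\,h_{m-1}(2a-b,b)=a^mg(z),$$
where
$$g(z)=(1+z)^m+\sum_{j\ \rm even}\binom m{j+1}z^j.$$

It remains to prove that $g(z)\le(m+1)(1+z/2)^m$. For $j\ge2$, the coefficient of $z^j$ in $g$ is at most $\binom{m+1}{j+1}=\frac{m+1}{j+1}\binom mj$. Hence
$$\Big(1+\frac z2\Big)^m-\frac{g(z)}{m+1}\ \ge\ \frac{m(m-1)}{2(m+1)}z-\sum_{j\ge2}\Big(\frac1{j+1}-\frac1{2^j}\Big)\binom mjz^j .$$
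The first term on the right is at least $(m-1)z/3$. Since $mz\le2$, we have $\binom mjz^j\le(m-1)z\,2^{j-1}/j!$ for $j\ge2$. Finally,
$$\sum_{j\ge2}\Big(\frac1{j+1}-\frac1{2^j}\Big)\frac{2^{j-1}}{j!}=\frac{\mathrm e^2-1}4-\frac{\mathrm e}2=0.238\ldots<\frac13 .$$
So the right side is nonnegative. ∎

**Lemma 5.** Suppose that $\alpha\wedge\mathrm d\alpha=0$. Then $P=i_R\alpha$ is a nonzero polynomial of degree $a+1$. The form $\theta=(d+2)\alpha/P$ is closed, $\mathrm d\omega=\theta\wedge\omega$, and $\{P=0\}$ is invariant.

*Proof.* Contracting $\alpha\wedge\sigma=0$ with $R$ gives
$$P\,\mathrm d\omega=(d+2)\,\alpha\wedge\omega.\tag{5}$$
If $P=0$, then $\alpha$ is a polynomial multiple of $\omega$. This is impossible because $a<d+1$.

Next contract $\alpha\wedge\mathrm d\alpha=0$ with $R$, using $i_R\mathrm d\alpha=(a+1)\alpha-\mathrm dP$. The result is $P\,\mathrm d\alpha=\mathrm dP\wedge\alpha$. So $\alpha/P$ is closed.

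Let $K$ be an irreducible factor of $P$ of multiplicity $\mu$. Dividing the last identity by $K^{\mu-1}$ shows that $K$ divides $\mathrm dK\wedge\alpha$. By (5), $K$ also divides $\alpha\wedge\omega$. Since $K$ does not divide $\alpha$, it divides $\mathrm dK\wedge\omega$. Thus $\{K=0\}$ is invariant. ∎

## 5. Proofs of Theorems A, B and C

The sharpness assertions are proved in §6. We use the following standard fact.

**Lemma 6.** Let $G$ be a nonzero linear form or a quadratic form of rank at least three. Every closed homogeneous polynomial 2-form $\tau$ with $\mathrm dG\wedge\tau=0$ equals $\mathrm dG\wedge\mathrm dF$ for some homogeneous polynomial $F$.

*Proof.* The partial derivatives of $G$ generate the unit ideal or an ideal of depth at least three. So the Koszul complex of $\mathrm dG$ is exact at 2-forms, and $\tau=\mathrm dG\wedge\beta$ with $\beta$ homogeneous.

The form $\mathrm d\beta$ satisfies the same hypotheses as $\tau$, and it is zero or of lower degree. By induction, $\mathrm d\beta=\mathrm dG\wedge\mathrm dF_1$. Then $\beta+F_1\mathrm dG$ is closed, hence equal to some $\mathrm dF$. ∎

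If $\alpha=\mathrm dG$ with $G$ as in Lemma 6, then $\sigma=\mathrm dG\wedge\mathrm dF$ with $\deg F+\deg G=d+2$. Contracting with $R$ gives
$$(d+2)\,\omega=(\deg G)\,G\,\mathrm dF-(\deg F)\,F\,\mathrm dG.\tag{6}$$
So $F^{\deg G}/G^{\deg F}$ is a nonconstant first integral.

**The upper bound.** Proposition 3(i) and Lemma 2 give $N\le h_m(0,d)=d^m$. This proves A(1).

**The case $N>h_m(r,d-r)$.** By Lemma 2,
$$N>h_m(d/2,d/2)=(m+1)(d/2)^m.$$
By Proposition 3(ii), $\mathcal S$ is not semistable, so §4 applies. Proposition 3(i) and Lemma 2 give $a<r$, hence $a+1\le\lceil r\rceil$.

Proposition 4 shows that $\alpha$ is integrable, and Lemma 5 gives the conclusion of Theorem B. If $r=1$, then $a=0$ and $\alpha=\mathrm dL$ for a linear form $L$. In that case (6) gives the conclusion of A(2).

**The case $N>d(d-1)^{m-1}$.** By Proposition 3(iv), $c_2(\mathcal S)\le d-1$. We first show that $\deg\alpha\le1$.

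Suppose that $\mathcal S$ is not semistable. Then $\deg\alpha=a<d/2$. Lemma 1(b) gives $a(d-a)\le c_2(\mathcal S)\le d-1$, so $a\le1$.

Suppose that $\mathcal S$ is semistable. Bogomolov's inequality forces $d=2$ and $c_2(\mathcal S)=1$. So $\mathcal E=\mathcal S(1)$ has $c_1=c_2=0$.

A semistable sheaf whose rank is less than the ambient dimension stays semistable on a general hyperplane [Ma]. Hence $\mathcal E$ restricts to a semistable bundle on a general plane. There $\chi(\mathcal E)=2$ and $h^2(\mathcal E)=0$, so it has a nonzero section. This section has no divisorial zeros by semistability, and no isolated zeros because $c_2=0$. Thus $\mathcal E$ is trivial on the plane.

A reflexive sheaf on $\mathbb P^k$, $k\ge3$, splits if its restriction to a hyperplane splits [AY]. Therefore $\mathcal S=\mathcal O(-1)^2$ and $\deg\alpha=1$.

In both cases §4 applies and $a\le1$. If $a=0$, we conclude by (6). Let $a=1$. Since $N>d$, Proposition 4 shows that $\alpha$ is integrable.

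We claim that the values of $\alpha$ do not lie in a fixed two-dimensional subspace $W_0\subset V^*$. Suppose they do, and let $\mathcal T$ be the saturation of $\mathcal S+W_0\otimes\mathcal O$. It has rank three, because $\alpha$ lies in both summands and $\deg\mathcal S>0$.

On a general line, $\mathcal T=(W_0\otimes\mathcal O)\oplus\mathcal O(-e)$ for some $e$. The induced map $\mathcal S/\mathcal O(-1)=\mathcal O(1-d)\to\mathcal O(-e)$ is nonzero, so $e\le d-1$. Proposition 3(iii) and Lemma 1(a) give $N\le d(d-1)^{m-1}$, a contradiction. This proves the claim.

If the constant form $\mathrm d\alpha$ were nonzero, then $\alpha\wedge\mathrm d\alpha=0$ would confine the values of $\alpha$ to such a subspace. So $\alpha=\mathrm dQ$ for a quadratic form $Q$. By the claim, $Q$ has rank at least three. Now (6) gives the first integral $F^2/Q^d$, as required in A(3).

Taking the first pair $(m,N)$ proves Theorems A and B. Taking the second proves Theorem C, because
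$$d^2+d+1-h_2(r,d-r)=(r+1)(d+1-r)$$
and $d^2+d+1-d(d-1)=2d+1$. ∎

## 6. Examples

### Sharpness

We use the standard count for logarithmic foliations (cf. [CSV]). Let $F_1,\dots,F_k$ be general forms of degrees $p_i$, so that $\Delta=\{\prod F_i=0\}$ has simple normal crossings. Choose $\lambda_i\ne0$ with $\sum\lambda_ip_i=0$. The form
$$\eta=\sum\lambda_i\,\frac{\mathrm dF_i}{F_i}$$
defines a foliation of degree $d=\sum p_i-2$.

As a section of $\Omega^1(\log\Delta)$, the form $\eta$ has no zeros on the ample divisor $\Delta$. So it has finitely many zeros, and $\deg Z_2=\sum_{i<j}p_ip_j$.

A general hyperplane $H$ avoids these zeros and is transverse to the strata of $\Delta$. The Gauss fibre over $H$ is reduced, and it equals the zero scheme of the logarithmic form $\eta|_H$. Hence
$$\delta=c_{n-1}\big(\Omega^1_H(\log\Delta|_H)\big)=[z^{n-1}]\frac{(1-z)^n}{\prod(1-p_iz)}=[u^{n-1}]\frac{(1+u)^{k-2}}{\prod(1-(p_i-1)u)} .$$
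Brackets denote coefficients. The last equality follows by substituting $z=u/(1+u)$ in the corresponding residue.

- **Degrees $(1,d+1)$.** Here $\delta=d^{n-1}$, so A(1) is sharp.

- **Degrees $(1,1,d)$, with $\lambda_1/\lambda_2\notin\mathbb Q$.** Here $\delta=d(d-1)^{n-2}$ and $\deg Z_2=2d+1$. Near a general point of $\{F_1=F_2=0\}$, suitable coordinates give $\eta=\lambda_1\mathrm dx/x+\lambda_2\mathrm dy/y$. This form has no nonconstant meromorphic first integral, so A(3) is sharp.

- **Degrees $(r+1,d+1-r)$, for an integer $1\le r\le d/2$.** Here $\delta=h_{n-1}(r,d-r)$ and $\deg Z_2=(r+1)(d+1-r)$. Both components of $\Delta$ have degree greater than $r$. Any other irreducible invariant hypersurface $\{K=0\}$ lies in $\{F_1^{p_2}=cF_2^{p_1}\}$ for some $c\ne0$. Then $\{K=F_1=0\}$ is contained in the irreducible variety $\{F_1=F_2=0\}$, and so equals it. Bézout's theorem gives $\deg K\ge p_2>r$. So Theorem B is sharp, and the case $r=1$ shows that A(2) is sharp.

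The same examples show that Theorem C is sharp.

### Proof of Theorem D

Let $f(x,y)$ be a polynomial of degree $d+1$. The level sets of $z+f(x,y)$ define a foliation of degree $d$ on $\mathbb P^3$. Its tangent plane at $(x,y,z)$ is
$$f_xX+f_yY+Z=xf_x+yf_y+z.$$
So $\delta$ is the topological degree of $(f_x,f_y):\mathbb C^2\to\mathbb C^2$.

For $0\le k<d$, take $f=x^{d+1}+x^ky$. If $k=0$, the gradient map is not dominant. If $k\ge1$, a general value of $f_y=x^k$ gives $k$ values of $x$, and the value of $f_x$ then determines $y$. In both cases $\delta=k$.

For the remaining values, take
$$f=x^q+y^{q+1}+x^{p+1}y^{d-p},\qquad1\le q\le d,\quad0\le p\le d-1.$$
For general $(u,v)$, the number $\delta$ counts the critical points of $f-ux-vy$, all of which are nondegenerate. The convex hull of the origin and the support of this polynomial is the quadrilateral with vertices
$$(0,0),\quad(q,0),\quad(p+1,d-p),\quad(0,q+1).$$
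Each of its two outer edges carries exactly two monomials, so the polynomial is Newton nondegenerate at infinity.

For such a polynomial, Kouchnirenko's theorem [Ko] gives the total Milnor number as twice the area, minus the two axis intercepts, plus one. Therefore
$$\delta=q(d-p)+(q+1)(p+1)-q-(q+1)+1=q(d-1)+p+1 .$$
These numbers cover every integer from $d$ to $d^2$. ∎

**Remark.** Theorem B is sharp for the degree of the invariant hypersurface. We do not claim that $n(d/2)^{n-1}$ is the best threshold for the mere existence of a transversely affine structure.
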